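\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt}}

\newcommand{\discr}{\varphi}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\emptyset}{\varnothing}

\title{Chromatic discrepancy within a constant of the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

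\maketitle

\begin{abstract}
The chromatic discrepancy $\discr(G)$ of a graph $G$ is the largest integer $d$ such that, in every proper colouring of $G$, some induced subgraph $H$ receives at least $\chi(H)+d$ colours. Corsini, Picasarri-Arrieta, Pierron, Pirot, and Robinson proved that $\discr(G)\ge\chi(G)-2$ when $G$ is triangle-free. For graphs whose closed neighbourhoods are $s$-colourable, they conjectured that $\discr(G)\ge\chi(G)-s$ and proved that $\discr(G)\ge\chi(G)-s\ln\chi(G)$.

We remove the dependence on $\chi(G)$ from the error term, by showing that $\discr(G)\ge\chi(G)-2s+3$ for every $s\ge3$. This settles the conjecture for $s=3$. For large $s$ we improve the bound to $\chi(G)-1.781s$, and for every $s$ we construct graphs of arbitrarily large chromatic number showing that the conjectured bound cannot be increased. We also prove in full the two other conjectures of the same authors: for every $\ell\ge3$, a graph $G\ne K_\ell$ with no cycle of length $\ell+1$ has $\discr(G)\ge\chi(G)-\ell+1$. Finally, we strengthen the triangle-free theorem by finding, in every proper colouring, a rainbow induced bipartite subgraph on $\chi(G)$ vertices.
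\end{abstract}

\section{Introduction}

A proper colouring of a graph may spend many more colours on an induced subgraph than this subgraph requires. To measure how much of this waste is unavoidable, Aravind, Kalyanasundaram, Sandeep, and Sivadasan~\cite{AKSS} defined the \emph{chromatic discrepancy} of a (finite, simple, non-empty) graph $G$ as
\[
\discr(G)\coloneqq\min_\sigma\discr_\sigma(G),
\qquad\text{where}\qquad
\discr_\sigma(G)\coloneqq\max_{X\subseteq V(G)}\Big(|\sigma(X)|-\chi(G[X])\Big)
\]
and $\sigma$ ranges over the proper colourings of $G$. One always has $\discr(G)\le\chi(G)-1$, and we are interested in conditions under which the gap $\chi(G)-\discr(G)$ is bounded.

A bound on the clique number is not such a condition, since the gap is unbounded on $K_4$-free graphs~\cite{ACC}. For triangle-free graphs, the gap was shown in~\cite{ACC} to be at most $\log_2\chi(G)+1$, and the main theorem of Corsini, Picasarri-Arrieta, Pierron, Pirot, and Robinson~\cite{CPPPR} reduces it to the optimal value $2$. Following~\cite{CPPPR}, call a graph \emph{locally $s$-colourable} if each closed neighbourhood induces an $s$-colourable subgraph. For $s=2$ this means triangle-free, and the following extension was proposed.

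\begin{conjecture}[\cite{CPPPR}]\label{conj:local}
If $s\ge2$ and $G$ is locally $s$-colourable, then $\discr(G)\ge\chi(G)-s$.
\end{conjecture}

For $s\ge3$, the conjecture was verified in~\cite{CPPPR} when $\chi(G)<(11s+16)/6$, and the general bound obtained there is $\discr(G)\ge\chi(G)-s\ln\chi(G)$. To our knowledge, it was not known for any $s\ge3$ whether the gap is bounded. Our first main result shows that it is.

\begin{theorem}\label{thm:main}
If $s\ge3$ and $G$ is locally $s$-colourable, then
\[\discr(G)\ge\chi(G)-2s+3.\]
In particular, Conjecture~\ref{conj:local} holds for $s=3$.
\end{theorem}

The factor $2$ can be lowered when $s$ is large. A set of vertices is \emph{rainbow} if its elements have pairwise distinct colours.

\begin{theorem}\label{thm:large-s}
There is a function $t(s)=\frac{3+\sqrt{17}}{4}\,s+O(\sqrt{s\ln s})$ with the following property. If $s\ge2$ and $G$ is locally $s$-colourable, then every proper colouring of $G$ has a rainbow set of $\chi(G)$ vertices that induces a $t(s)$-colourable subgraph. In particular, if $s$ exceeds some absolute constant, then
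\[\discr(G)\ge\chi(G)-1.781\,s.\]
\end{theorem}

In the other direction, a construction in~\cite{CPPPR} gives locally $s$-colourable graphs of large chromatic number whose gap is at least $s-1$. We gain the missing unit.

\begin{theorem}\label{thm:tight}
For all integers $s\ge2$ and $n\ge1$, there is a locally $s$-colourable graph $G$ with $\chi(G)=n(s-1)+1$ and $\discr(G)\le\chi(G)-s$.
\end{theorem}

Thus Theorem~\ref{thm:main} is tight for $s=3$, even among graphs of large chromatic number. We do not settle Conjecture~\ref{conj:local} for $s\ge4$: our results place the largest possible gap between $s$ and $\min\{2s-3,t(s)\}$.

The quantity that arises naturally in our proofs is the chromatic number of the neighbourhood of an edge. Given an integer $D\ge1$, we say that $G$ is \emph{edge-locally $D$-colourable} if $G[N(u)\cup N(v)]$ is $D$-colourable for every edge $uv$.

\begin{theorem}\label{thm:edge-local}
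Every proper colouring of an edge-locally $D$-colourable graph $G$ has a rainbow set of $\chi(G)$ vertices that induces a $D$-colourable subgraph. In particular, $\discr(G)\ge\chi(G)-D$.
\end{theorem}

If all balls of radius $2$ are $s$-colourable, this gives $\discr(G)\ge\chi(G)-s$, where the bound of~\cite{CPPPR} was $\chi(G)-O_s(\ln\ln\chi(G))$. With $D=2$, it strengthens the main theorem of~\cite{CPPPR} as follows.

\begin{corollary}\label{cor:triangle-free}
Every properly coloured triangle-free graph $G$ has a rainbow induced bipartite subgraph on $\chi(G)$ vertices.
\end{corollary}

The same statement with chromatic number $\log_2\chi(G)+1$ in place of $2$ is~\cite[Theorem~11]{ACC}, while the subgraph found in~\cite{CPPPR} is $(k+2)$-colourable when $\chi(G)+k$ colours are used. Corollary~\ref{cor:triangle-free} is also a weak form of a conjecture of Aravind, which asks for the subgraph to be a path (see~\cite{ACC,AGM}).

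We finally consider \emph{$C_{\ell+1}$-free} graphs, those that have no cycle of length $\ell+1$ as a subgraph, induced or not. They are locally $\ell$-colourable, and Conjectures~2 and~3 of~\cite{CPPPR} read as follows.

\begin{conjecture}[\cite{CPPPR}]\label{conj:cycle}
Let $\ell\ge2$ and let $G$ be $C_{\ell+1}$-free. Then $\discr(G)\ge\chi(G)-\ell$. Moreover, the inequality is strict if $\ell\ge3$ and $G\ne K_\ell$.
\end{conjecture}

Both assertions were proved in~\cite{CPPPR} for $\ell\le3$ and for $\chi(G)<(5\ell+2)/3$, together with the general bound $\discr(G)\ge\chi(G)-O_\ell(\ln\ln\chi(G))$. Since $\discr(K_\ell)=0$, our last result covers all the remaining cases.

\begin{theorem}\label{thm:cycle}
If $\ell\ge3$ and $G\ne K_\ell$ is $C_{\ell+1}$-free, then
\[\discr(G)\ge\chi(G)-\ell+1.\]
\end{theorem}

Our starting point is that a $t$-colourable rainbow set of $G$ corresponds to a partial independent transversal of the colour classes in the disjoint union of $t$ copies of $G$. Passing to disjoint copies is a standard device (see e.g.~\cite{AB,AHHS}), and it lets us use Haxell's alternating tree argument~\cite{Hax95,Hax01}, with sets measured by their chromatic number instead of their size. Haxell's argument as it stands is enough for Theorem~\ref{thm:edge-local}. It loses a factor $2$, which is unavoidable for independent transversals in general~\cite{ST}; the semi-random methods that remove this factor in locally sparse settings~\cite{RS,LS} require degree bounds that we do not have. To go further, we use a version of the argument in which a new vertex of the tree is allowed to be adjacent to many of the earlier ones.

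\paragraph{Outline of the paper.}
Section~\ref{sec:preliminaries} fixes the notation and sets up alternating forests. Section~\ref{sec:edge-local} contains the proof of Theorem~\ref{thm:edge-local} and a criterion for saving one more colour. Theorems~\ref{thm:tight}, \ref{thm:main}, and~\ref{thm:large-s} are proved in Section~\ref{sec:local}. In Section~\ref{sec:cycle}, we bound the chromatic number of the union of two neighbourhoods in a $C_{\ell+1}$-free graph and deduce Theorem~\ref{thm:cycle}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Terminology and notation}

We write $[n]\coloneqq\{1,\dots,n\}$. The open and closed neighbourhoods of a vertex $v$ of $G$ are $N(v)$ and $N[v]$. For $X\subseteq V(G)$, we set $N(X)\coloneqq\bigcup_{x\in X}N(x)$, a set that may intersect $X$. We abbreviate $\chi(G[X])$ to $\chi(X)$, and call $X$ \emph{$t$-colourable} if $\chi(X)\le t$. We often use that $\chi(X\cup X')\le\chi(X)+\chi(X')$.

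Let $\sigma$ be a proper colouring of $G$ that uses exactly the colours of $[p]$. Its \emph{excess} is $p-\chi(G)$. We write $V_i\coloneqq\sigma^{-1}(i)$ for $i\in[p]$, and $V_S\coloneqq\sigma^{-1}(S)$ for $S\subseteq[p]$. As in~\cite{CPPPR}, a \emph{rainbow cover} is a rainbow set of size $p$.

\subsection{Basic properties and well-known results}

In a locally $s$-colourable graph we have $\chi(N(v))\le s-1$ for every $v$, so for $s\ge2$ such a graph is edge-locally $(2s-2)$-colourable. Conversely, an edge-locally $D$-colourable graph is locally $D$-colourable, because $N[v]\subseteq N(u)\cup N(v)$ for every edge $uv$. We also recall that a graph of chromatic number at least $r$ has a connected subgraph of chromatic number $r$ and minimum degree at least $r-1$.

\begin{lemma}\label{lem:basic}
Let $\sigma$ be a proper colouring of $G$ with $p$ colours and excess $k$.
\begin{enumerate}[label=(\roman*)]
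\item We have $\discr_\sigma(G)=p-\min\{\chi(X):X\text{ is a rainbow cover}\}$.
\item For every $S\subseteq[p]$, we have $\chi(V_S)\ge|S|-k$.
\item If $k=0$, then every colour class contains a vertex $v$ with $\sigma(N[v])=[p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $|\sigma(X)|-\chi(X)$ does not decrease when we delete from $X$ a vertex whose colour is repeated, or add a vertex whose colour is missing. This gives (i). For (ii), note that $p-k=\chi(G)\le\chi(V_S)+p-|S|$. If (iii) failed for some class, each of its vertices could be moved to another class, giving a proper colouring with $\chi(G)-1$ colours.
\end{proof}

Our construction relies on the Borsuk--Ulam theorem, in the following form (see~\cite{Mat}).

\begin{theorem}[Borsuk--Ulam]\label{thm:BU}
Let $\Sigma$ be the unit sphere of a real normed space of dimension $p$. If $f\colon\Sigma\to\mathbb R^m\setminus\{0\}$ is continuous and satisfies $f(-w)=-f(w)$ for all $w$, then $m\ge p$.
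\end{theorem}

\subsection{Alternating forests}\label{sec:forests}

Fix a graph $G$, a proper colouring $\sigma$ with $p$ colours, and an integer $t\ge1$. Let $\Gamma$ be the disjoint union of $t$ copies of $G$, each coloured by $\sigma$. For $Z\subseteq V(\Gamma)$ and $c\in[t]$, let $\pi_c(Z)$ be the set of vertices of $G$ whose $c$-th copy belongs to $Z$.

Fix a rainbow independent set of $\Gamma$ of maximum size, and let $R$ be the set of colours that it misses. Projecting this set to $G$, we obtain a $t$-colourable rainbow set of size $p-|R|$, so our aim is always to bound $|R|$. Let $\I_0$ be the family of all rainbow independent sets $I$ of $\Gamma$ with $\sigma(I)=[p]\setminus R$.

An \emph{alternating forest}, or simply a \emph{forest}, is a sequence $(x_1,Y_1),\dots,(x_m,Y_m)$, with $x_j\in V(\Gamma)$ and $Y_j\subseteq V(\Gamma)$, obtained from the empty sequence by repeating the extension step described below. For $j\le m$, we set
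\[
\I_j\coloneqq\{I\in\I_0: N_\Gamma(x_l)\cap I=Y_l\text{ for all }l\le j\},
\]
and we write $Y\coloneqq Y_1\cup\dots\cup Y_m$ and $S\coloneqq R\cup\sigma(Y)$. Every forest will satisfy the following.
\begin{enumerate}[label=(F\arabic*)]
\item The family $\I_m$ is non-empty. In particular, $Y$ is rainbow.
\item The sets $R,\sigma(Y_1),\dots,\sigma(Y_m)$ are pairwise disjoint, and $\sigma(x_j)\in R\cup\sigma(Y_1\cup\dots\cup Y_{j-1})$ for every $j$.
\item Every $Y_j$ is non-empty.
\end{enumerate}

An index $j\in[m]$ is \emph{simple} if $|Y_j|=1$, and \emph{branching} otherwise. The vertex $x_j$ and the set $Y_j$ belong to a single copy of $G$, and we say that $j$ \emph{lies in} this copy. A colour of $R$ has no ancestors, and the \emph{ancestors} of a colour of $\sigma(Y_j)$ are the index $j$ together with the ancestors of $\sigma(x_j)$. For $i\in S$, we define
\[
A(i)\coloneqq\{x_j: j\text{ is an ancestor of }i\}\cup\{x_l: l\le j\text{ for some branching ancestor $j$ of }i\}.
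\]
Thus $A(i)=\emptyset$ if $i\in R$, and $A(i)\subseteq\{x_1,\dots,x_j\}$ if $i\in\sigma(Y_j)$. The set $A(i)$ does not change when the forest is extended.

A vertex $x$ of $\Gamma$ is \emph{eligible} if $\sigma(x)\in S$ and $x$ has no neighbour in $A(\sigma(x))\cup Y$. (In Haxell's argument, $x$ has to avoid the neighbourhoods of all of $x_1,\dots,x_m$.) To \emph{extend} the forest by an eligible vertex $x$, we choose $I\in\I_m$ that minimises $|N_\Gamma(x)\cap I|$, and we append the pair
\[(x_{m+1},Y_{m+1})\coloneqq(x,N_\Gamma(x)\cap I).\]

\begin{lemma}\label{lem:extension}
The extension step preserves (F1), (F2), and (F3).
\end{lemma}

\begin{proof}
We have $I\in\I_{m+1}$, which gives (F1). The set $I$ is rainbow, misses the colours of $R$, and contains both $Y$ and $Y_{m+1}$. Since $x$ is eligible, $Y_{m+1}\cap Y=\emptyset$ and $\sigma(x)\in S$, so (F2) holds.

Suppose for a contradiction that $Y_{m+1}=\emptyset$. Let $j_1>\dots>j_r$ be the ancestors of $\sigma(x)$, where possibly $r=0$, and set $j_0\coloneqq m+1$. Let $a\in\{0,\dots,r\}$ be maximum such that $j_1,\dots,j_a$ are all simple, and define
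\[
P\coloneqq\{x_{j_0},x_{j_1},\dots,x_{j_a}\}\qquad\text{and}\qquad W\coloneqq Y_{j_1}\cup\dots\cup Y_{j_a}.
\]
For $0\le b<b'\le a$ we have $x_{j_{b'}}\in A(\sigma(x_{j_b}))$, and $x_{j_b}$ was eligible when it was appended. Hence $P$ is independent. Moreover, $N_\Gamma(P)\cap I=W$, and for each $b<a$ the vertex $x_{j_b}$ has the colour of the unique vertex of $Y_{j_{b+1}}$. By (F2), the set $P$ is therefore rainbow, and its colours are those of $W$ together with $\sigma(x_{j_a})$.

If $a=r$, then $\sigma(x_{j_a})\in R$. So $(I\setminus W)\cup P$ is a rainbow independent set larger than $I$, which is impossible.

Otherwise $j\coloneqq j_{a+1}$ is branching, and some $y\in Y_j$ has the colour of $x_{j_a}$. Then
\[I'\coloneqq\big(I\setminus(W\cup\{y\})\big)\cup P\]
belongs to $\I_0$. Since $j$ is a branching ancestor of every colour of $P$, no vertex of $P$ is adjacent to any of $x_1,\dots,x_j$. As $W$ is disjoint from $Y_1\cup\dots\cup Y_j$, it follows that $I'\in\I_{j-1}$ and $N_\Gamma(x_j)\cap I'=Y_j\setminus\{y\}$. This contradicts the minimality in the choice of $Y_j$.
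\end{proof}

By (F2) and (F3), a forest has at most $p$ indices, so every sequence of extensions terminates. A colour $i\in S$ is \emph{exhausted} if no vertex of colour $i$ is eligible. In that case it remains exhausted after further extensions, and
\begin{equation}\label{eq:exhausted}
V_i\subseteq N\big(\pi_c(A(i)\cup Y)\big)\qquad\text{for every }c\in[t].
\end{equation}
A forest is \emph{complete} if all colours of $S$ are exhausted. Extending for as long as possible shows that complete forests exist.

\section{Chromatic discrepancy of edge-locally \texorpdfstring{$D$}{D}-colourable graphs}\label{sec:edge-local}

In this section we only consider complete forests. When no confusion can arise, we use the same name for a vertex of $\Gamma$ and for the vertex of $G$ of which it is a copy.

\subsection{Rainbow \texorpdfstring{$D$}{D}-colourable sets of size \texorpdfstring{$\chi(G)$}{chi(G)}}

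Let $G$ be edge-locally $D$-colourable, let $\sigma$ be a proper colouring with $p$ colours and excess $k$, and let $t\ge1$. Take a complete forest, with the notation of Section~\ref{sec:forests}. By~\eqref{eq:exhausted} and (F3), for each $c\in[t]$ we have
\begin{equation}\label{eq:cover}
V_S\subseteq\bigcup_{j\text{ in copy }c}\ \bigcup_{y\in Y_j}\big(N(x_j)\cup N(y)\big).
\end{equation}
This is a union of $|\pi_c(Y)|$ sets, each of which is $D$-colourable because $x_jy$ is an edge. Let $q\coloneqq\min_c|\pi_c(Y)|$. Since $|S|=|Y|+|R|$, Lemma~\ref{lem:basic}(ii) yields
\begin{equation}\label{eq:chain}
tq+|R|-k\ \le\ |Y|+|R|-k\ \le\ \chi(V_S)\ \le\ Dq.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:edge-local}]
With $t=D$, inequality~\eqref{eq:chain} gives $|R|\le k$. Hence $G$ has a $D$-colourable rainbow set of size $p-|R|\ge\chi(G)$, and any $\chi(G)$ of its vertices form the required set.
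\end{proof}

\subsection{Saving one more colour}

The next proposition comes from the equality case of~\eqref{eq:chain}. It is used for both Theorem~\ref{thm:main} and Theorem~\ref{thm:cycle}.

\begin{proposition}\label{prop:saving}
Let $G$ be an edge-locally $D$-colourable graph such that, for every edge $uv$ and every vertex $w$,
\begin{equation}\label{eq:three}
\chi\Big(\big(N(u)\cup N(v)\cup N(w)\big)\setminus\{w\}\Big)\le2D-2.
\end{equation}
Then every proper colouring $\sigma$ of $G$ with excess $k\ge1$ satisfies $\discr_\sigma(G)\ge\chi(G)-D+1$.
\end{proposition}

\begin{proof}
Take $t\coloneqq D+k-1$ and a complete forest. If $R=\emptyset$, then there is a $t$-colourable rainbow cover, and $\discr_\sigma(G)\ge\chi(G)+k-t=\chi(G)-D+1$. Suppose then that $R\ne\emptyset$.

As $V_S\ne\emptyset$, the last inequality of~\eqref{eq:chain} shows that $q\ge1$. The leftmost term of~\eqref{eq:chain} is at least
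\[tq+1-k=Dq+(k-1)(q-1)\ge Dq,\]
so equality holds throughout. Thus $\chi(V_S)=Dq$, and $|\pi_c(Y)|=q$ for every $c\in[t]$.

Suppose that some index $j$ is branching, and consider~\eqref{eq:cover} for the copy in which $j$ lies. The set $N(x_j)$ appears there at least twice, so we may replace one term $N(x_j)\cup N(y)$ with $N(y)$, which is $(D-1)$-colourable. This gives $\chi(V_S)<Dq$, a contradiction. Hence all indices are simple, and we write $Y_j=\{y_j\}$.

Assume first that $q=1$. Then $m=t$, and exactly one index lies in each copy. Let $y_0$ be a vertex with a colour in $R$. For $0\le j<l\le t$, the set $A(\sigma(y_j))$ is contained in $\{x_1,\dots,x_j\}$. So $y_l$ is the only vertex of $A(\sigma(y_j))\cup Y$ in the copy where $l$ lies, and~\eqref{eq:exhausted} shows that $y_j$ and $y_l$ are adjacent in $G$. We obtain a clique of size $t+1>D$, which is impossible since $G$ is locally $D$-colourable.

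Assume now that $q\ge2$. Let $c$ be the copy in which the last index $m$ lies, and let $j<m$ be another index in that copy. For every $i\in S\setminus\{\sigma(y_m)\}$, we have $A(i)\subseteq\{x_1,\dots,x_{m-1}\}$. By~\eqref{eq:exhausted}, the set $V_S$ is therefore covered by the colour class of $y_m$, the set
\[\big(N(x_j)\cup N(y_j)\cup N(y_m)\big)\setminus\{y_m\},\]
and the sets $N(x_l)\cup N(y_l)$ for the $q-2$ remaining indices $l$ in copy $c$. By~\eqref{eq:three},
\[\chi(V_S)\le1+(2D-2)+(q-2)D<Dq,\]
which is again a contradiction.
\end{proof}

\section{Chromatic discrepancy of locally \texorpdfstring{$s$}{s}-colourable graphs}\label{sec:local}

We begin with the construction, and then prove the two lower bounds.

\subsection{A family of locally \texorpdfstring{$s$}{s}-colourable graphs with \texorpdfstring{$\discr(G)\le\chi(G)-s$}{gap at least s}}

We superimpose $n$ disjoint complete $s$-partite graphs and a variant of the Borsuk graph (see~\cite{Mat}). The colouring is built by distributing one part of each $s$-partite graph among the previous colour classes, an idea taken from constructions of graphs without independent transversals~\cite{ST,HW}.

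\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $p\coloneqq n(s-1)+1$ and $\eps\coloneqq1/(4s)$. The real $n\times s$ matrices whose row sums are all equal form a vector space of dimension $p$. Let $\Sigma$ be its unit sphere for the norm $\|z\|\coloneqq\max_{i,a}|z_{i,a}|$. Choose a finite set $M\subseteq\Sigma$ with $M=-M$ that contains the all-ones matrix, and such that every point of $\Sigma$ is at distance less than $\eps$ from $M$.

The vertices of $G$ are the triples $(z,i,a)\in M\times[n]\times[s]$ with $z_{i,a}=1$. Two vertices $(z,i,a)$ and $(z',i',a')$ are adjacent if at least one of the following holds:
\begin{enumerate}[label=(E\arabic*)]
\item $i=i'$ and $a\ne a'$;
\item $\|z+z'\|\le2\eps$.
\end{enumerate}
Let $P_{i,a}$ be the set of vertices whose last two coordinates are $(i,a)$, and let $Q_i\coloneqq P_{i,1}\cup\dots\cup P_{i,s}$. Each $P_{i,a}$ is non-empty and independent, so $G[Q_i]$ is complete $s$-partite.

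\begin{claim}\label{claim:local}
The graph $G$ is locally $s$-colourable.
\end{claim}
\begin{proofclaim}
Fix a vertex $v=(z,i,a)$. Let $J\coloneqq\{b\in[s]:z_{i,b}\ge1-4\eps\}$ and, for $j\ne i$, let $B_j\coloneqq\{b\in[s]:z_{j,b}\le-1+2\eps\}$. The sum of row $i$ of $z$ is at least $2|J|-s-4\eps s$, and the sum of row $j$ is at most $s-2|B_j|+2\eps s$. These sums are equal, so $|J|+|B_j|\le s+3\eps s<s+1$. Hence there is an injection $g_j\colon B_j\to[s]\setminus J$.

We give colour $b$ to every vertex of $N[v]\cap P_{i,b}$. A vertex $(z',j,b)\in N[v]\setminus Q_i$ satisfies $\|z+z'\|\le2\eps$, so $b\in B_j$, and we give it colour $g_j(b)$. Let us check that this $s$-colouring of $N[v]$ is proper.

This is clear for edges inside $Q_i$. Two vertices of $N[v]\setminus Q_i$ have first coordinates within distance $2\eps$ of $-z$, so they cannot satisfy (E2). If they satisfy (E1), their colours differ because the maps $g_j$ are injective. Finally, suppose that $(z'',i,b'')\in N[v]\cap Q_i$ is adjacent to $(z',j,b)\in N[v]\setminus Q_i$. Then $\|z''-z\|\le\|z''+z'\|+\|z'+z\|\le4\eps$. Hence $b''\in J$, whereas $g_j(b)\notin J$.
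\end{proofclaim}

\begin{claim}\label{claim:chi}
We have $\chi(G)\ge p$.
\end{claim}
\begin{proofclaim}
Consider a proper colouring of $G$ with colours in $[m]$. For $c\in[m]$, let $U_c$ be the set of points of $\Sigma$ at distance less than $\eps$ from the first coordinate of some vertex of colour $c$. The set $U_c$ is open, and by (E2) it contains no two antipodal points. For every $z\in M$, one of $z$ and $-z$ has an entry equal to $1$, so the sets $U_c$ and $-U_c$ together cover $\Sigma$. It follows that the odd continuous map $f\colon\Sigma\to\mathbb R^m$ defined by
\[f_c(w)\coloneqq\dist(w,\Sigma\setminus U_c)-\dist(-w,\Sigma\setminus U_c)\]
never vanishes. Theorem~\ref{thm:BU} gives $m\ge p$.
\end{proofclaim}

\begin{claim}\label{claim:colouring}
For every $i\in[n]$, the graph $G_i\coloneqq G[Q_1\cup\dots\cup Q_i]$ has a proper colouring with exactly $i(s-1)+1$ colours in which every rainbow cover contains a copy of $K_s$.
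\end{claim}
\begin{proofclaim}
For $i=1$, use one colour for each part. For $i\ge2$, start from the colouring of $G_{i-1}$ given by induction, and use one new colour for each of $P_{i,1},\dots,P_{i,s-1}$. By Claim~\ref{claim:local}, the neighbourhood of a vertex $v\in P_{i,s}$ contains no $K_s$. It therefore misses one of the old colours, which we give to $v$. The resulting colouring is proper, as $P_{i,s}$ is independent.

A rainbow cover meets each of $P_{i,1},\dots,P_{i,s-1}$. If it also meets $P_{i,s}$, it contains a $K_s$. Otherwise it contains a rainbow cover of $G_{i-1}$, and we conclude by induction.
\end{proofclaim}

Claims~\ref{claim:chi} and~\ref{claim:colouring} show that $\chi(G)=p$, and Lemma~\ref{lem:basic}(i) gives $\discr(G)\le p-s$.
\end{proof}

\subsection{A lower bound for every \texorpdfstring{$s$}{s}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be a proper colouring of $G$ with excess $k$. If $k=0$, then by Lemma~\ref{lem:basic}(iii) some closed neighbourhood receives all the colours, so $\discr_\sigma(G)\ge\chi(G)-s\ge\chi(G)-2s+3$.

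If $k\ge1$, we apply Proposition~\ref{prop:saving} with $D\coloneqq2s-2$. A union of three open neighbourhoods is $(3s-3)$-colourable, and $3s-3\le4s-6=2D-2$ since $s\ge3$. So~\eqref{eq:three} holds, and $\discr_\sigma(G)\ge\chi(G)-2s+3$.
\end{proof}

\subsection{A stronger lower bound for large \texorpdfstring{$s$}{s}}

Before proving Theorem~\ref{thm:large-s}, let us describe the idea. The set $V_S$ is dominated using both $Y$ and $x_1,\dots,x_m$, which costs a factor $2$ when almost all indices are simple. We therefore grow the forest in rounds, so that $m$ never exceeds $\rho|Y|$ for some constant $\rho<1$. During a round, we explore in breadth-first order the colours reached through simple indices, and we postpone those reached through new branching indices. The set $A(i)$ of an explored colour then contains few of the new vertices $x_j$. Consequently, the round can only stop growing if its branching indices have contributed many vertices to $Y$, and these compensate for the simple ones.

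\begin{proof}[Proof of Theorem~\ref{thm:large-s}]
Let $\rho\coloneqq(\sqrt{17}-1)/4$, so that $\frac12<\rho<1$ and
\begin{equation}\label{eq:rho}
\rho\left(\rho-\tfrac12\right)=1-\rho.
\end{equation}
We set
\[
\delta\coloneqq\sqrt{\frac{\ln s}{s}},\qquad
h\coloneqq\ceil{\frac{\ln(1/\delta)}{\ln(1+\delta)}},\qquad
t=t(s)\coloneqq\ceil{(1+\rho+3\delta)(s-1)}+h.
\]
Then $(1+\delta)^{-h}\le\delta$ and $t=(1+\rho)s+O(\sqrt{s\ln s})$, where $1+\rho=(3+\sqrt{17})/4<1.781$.

Let $\sigma$ be a proper colouring of $G$ with $p$ colours and excess $k$, and use the notation of Section~\ref{sec:forests}. It suffices to prove that $|R|\le k$, so suppose that $|R|\ge k+1$. By Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:roots}
\chi(V_{R\cup T})\ge|T|+1\qquad\text{for every }T\subseteq[p]\setminus R.
\end{equation}

Call a forest \emph{good} if its number of indices is at most $\rho|Y|$. The empty forest is good, so there is a good forest with the maximum number $m$ of indices. Let $n\coloneqq|Y|$, so that $m\le\rho n$. We will extend this forest to a longer good one, which is a contradiction. The indices added in the process are called \emph{new}.

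Let $T_0\coloneqq\sigma(Y)$. For $r=0,1,\dots$, \emph{stage $r$} consists in extending the forest by eligible vertices with colours in $R\cup T_r$, until all these colours are exhausted. We then let $T_{r+1}$ be the union of $T_r$ and of the sets $\sigma(Y_j)$ over all \emph{simple} indices $j$ created during stage $r$. Write $\nu_r\coloneqq|T_r|+1$. We stop after the first stage $r$ for which
\[\nu_{r+1}\le(1+\delta)\nu_r;\]
such a stage exists because the sets $T_r$ have size at most $p$. From now on, $r$ denotes this last stage, $\nu\coloneqq\nu_r$, and $Y'$ is the union of all the sets $Y_j$ in the extended forest. Let $a$ be the number of new simple indices, and let $b$ be the sum of $|Y_j|$ over the new branching indices. Then
\begin{equation}\label{eq:sizes}
|Y'|=n+a+b\qquad\text{and}\qquad n+a=|T_{r+1}|\le(1+\delta)\nu.
\end{equation}

Let $Z\subseteq V(\Gamma)$ consist of $Y'$, the vertices $x_1,\dots,x_m$, and the vertices $x_j$ for all simple indices $j$ created in a stage numbered less than $r-h$. There are no vertices of the last kind if $r\le h$. Otherwise there are at most $\nu_{r-h}$ of them, and $\nu_{r-h}\le(1+\delta)^{-h}\nu\le\delta\nu$ by the choice of $r$. With~\eqref{eq:sizes}, we obtain
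\begin{equation}\label{eq:Z-upper}
|Z|\le(1+2\delta)\nu+b+\rho n.
\end{equation}

\begin{claim}\label{claim:Z-lower}
We have $|Z|\ge(1+\rho+3\delta)\nu$.
\end{claim}
\begin{proofclaim}
An index $j$ created in stage $r'$ has $\sigma(x_j)\in R\cup T_{r'}$. By induction on the stages, the new ancestors of a colour $i\in T_r$ are therefore all simple, and were created in pairwise distinct stages among $0,\dots,r-1$. In particular, every branching ancestor of $i$ is at most $m$. It follows that $A(i)\setminus Z$ only contains vertices $x_j$ such that $j$ is an ancestor of $i$ created in one of the stages $r-h,\dots,r-1$. Thus $|A(i)\setminus Z|\le h$.

For $c\in[t]$, let $L_c$ be the set of colours $i\in T_r$ such that $A(i)\setminus Z$ has no vertex in copy $c$. Each colour of $T_r$ belongs to at least $t-h$ of the sets $L_c$. All colours of $R\cup T_r$ are exhausted, and $A(i)=\emptyset$ for $i\in R$, so~\eqref{eq:exhausted} gives $V_{R\cup L_c}\subseteq N(\pi_c(Z))$. By~\eqref{eq:roots}, and since open neighbourhoods are $(s-1)$-colourable,
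\[|L_c|+1\le\chi(V_{R\cup L_c})\le(s-1)\,|\pi_c(Z)|.\]
Summing over $c$, we get $(s-1)|Z|\ge(t-h)|T_r|+t\ge(t-h)\nu$. The claim follows from the definition of $t$.
\end{proofclaim}

By~\eqref{eq:Z-upper} and Claim~\ref{claim:Z-lower}, and then by~\eqref{eq:sizes},
\[b\ge(\rho+\delta)\nu-\rho n>\rho\big((1+\delta)\nu-n\big)\ge\rho a.\]
In particular $b>0$, so the extended forest has more than $m$ indices. Moreover,~\eqref{eq:rho} gives $(\rho-\frac12)b\ge(1-\rho)a$, that is, $a+b/2\le\rho(a+b)$. There are at most $b/2$ new branching indices, so the total number of indices is at most
\[m+a+\frac b2\le\rho n+\rho(a+b)=\rho|Y'|.\]
The extended forest is thus good, which contradicts the maximality of $m$.
\end{proof}

\section{Chromatic discrepancy of \texorpdfstring{$C_{\ell+1}$-free graphs}{graphs with a forbidden cycle length}}\label{sec:cycle}

Throughout this section, $\ell\ge3$ and $G$ is $C_{\ell+1}$-free. We show that $G$ satisfies the hypotheses of Proposition~\ref{prop:saving} with $D=\ell$.

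\subsection{Colouring the union of two neighbourhoods}

\begin{lemma}\label{lem:two-vertices}
For all vertices $x,y$ of $G$, not necessarily distinct, the set $U\coloneqq(N(x)\cup N(y))\setminus\{x,y\}$ is $(\ell-1)$-colourable.
\end{lemma}

\begin{proof}
Label each vertex of $U$ with one of its neighbours in $\{x,y\}$. Since $G$ is $C_{\ell+1}$-free,
\begin{equation}\label{eq:labels}
\text{the ends of every path on $\ell$ vertices in $G[U]$ have different labels.}
\end{equation}
Suppose that $\chi(U)\ge\ell$, and let $H$ be a connected subgraph of $G[U]$ with chromatic number $\ell$ and minimum degree at least $\ell-1$.

If $\ell=3$, then $H$ contains an odd cycle, say of length $n$. By~\eqref{eq:labels}, the label changes each time we move two steps along this cycle. After $n$ such moves we are back at the initial vertex with the other label, which is absurd.

Assume now that $\ell\ge4$. We first show that any two vertices $z,z'$ with a common neighbour $w_1$ in $H$ have the same label. Suppose not, and let $w_1\dots w_r$ be a longest path starting at $w_1$ in $H-\{z,z'\}$. If $r\ge\ell-1$, then by~\eqref{eq:labels} the label of $w_{\ell-1}$ differs from those of both $z$ and $z'$, which is impossible. So $r\le\ell-2$. On the other hand, $w_r$ has at least $\ell-1$ neighbours in $H$, all of which lie in $\{z,z',w_1,\dots,w_{r-1}\}$. Hence $r=\ell-2\ge2$, and $w_r$ is adjacent to $z$ and $z'$. Then
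\[z\,w_1\,z'\,w_r\dots w_2\qquad\text{and}\qquad z'\,w_1\,z\,w_r\dots w_2\]
are paths on $\ell$ vertices, so the label of $w_2$ differs from those of both $z$ and $z'$, a contradiction.

As $H$ is connected and not bipartite, any two of its vertices are joined by a walk of even length. So all vertices of $H$ have the same label. By its minimum degree, $H$ contains a path on $\ell$ vertices, and this contradicts~\eqref{eq:labels}.
\end{proof}

\begin{lemma}\label{lem:edge}
The graph $G$ is edge-locally $\ell$-colourable.
\end{lemma}

\begin{proof}
Suppose that $\chi(N(u)\cup N(v))\ge\ell+1$ for some edge $uv$. Let $H_0$ be a subgraph of $G[N(u)\cup N(v)]$ with chromatic number $\ell+1$ and minimum degree at least $\ell$, and let $H\coloneqq H_0-\{u,v\}$. No path on $\ell-1$ vertices in $H$ has one end in $N(u)$ and the other in $N(v)$, since together with the edge $uv$ it would form a $C_{\ell+1}$.

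The graph $H$ has minimum degree at least $\ell-2$, so each of its vertices is an end of a path on $\ell-1$ vertices. Consequently, no vertex of $H$ is adjacent in $G$ to both $u$ and $v$. Thus $H$ has minimum degree at least $\ell-1$, and we can label each vertex of $H$ with its unique neighbour in $\{u,v\}$.

Any edge $w_1w_2$ of $H$ extends greedily to a path $w_1w_2\dots w_\ell$ in $H$. The vertices $w_2$ and $w_\ell$ have the same label by the first paragraph, while $w_1$ and $w_\ell$ have different labels because $G$ is $C_{\ell+1}$-free. So the labels form a proper $2$-colouring of $H$. Giving label $v$ to $u$ and label $u$ to $v$ extends it to a proper $2$-colouring of $H_0$, a contradiction.
\end{proof}

\subsection{The lower bound}

Optimal colourings are handled as in~\cite{CPPPR}; we include the short argument so that the proof is self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
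If $G$ is complete, then it has at most $\ell-1$ vertices and the bound is trivial. Assume that $G$ is not complete, and let $\sigma$ be a proper colouring of $G$ with excess $k$.

Suppose that $k=0$. Some colour class has at least two vertices. By Lemma~\ref{lem:basic}(iii), it contains distinct vertices $u,v$ such that $X\coloneqq N(v)\cup\{u\}$ receives all the colours. If $\chi(X)\ge\ell$, then $G[X]$ has a subgraph $H$ of minimum degree at least $\ell-1$. We greedily build a path on $\ell$ vertices in $H$, taking $u$ as its second vertex if $u\in V(H)$. Both ends of this path lie in $N(v)$, so adding $v$ creates a $C_{\ell+1}$. Hence $\chi(X)\le\ell-1$, and $\discr_\sigma(G)\ge\chi(G)-\ell+1$.

Suppose now that $k\ge1$. By Lemma~\ref{lem:edge}, $G$ is edge-locally $\ell$-colourable. For every edge $uv$ and every vertex $w$, we have
\[
\big(N(u)\cup N(v)\cup N(w)\big)\setminus\{w\}\ \subseteq\ N(v)\cup\Big(\big(N(u)\cup N(w)\big)\setminus\{u,w\}\Big),
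\]
because $u\in N(v)$. By Lemma~\ref{lem:two-vertices}, both sets on the right are $(\ell-1)$-colourable. So~\eqref{eq:three} holds with $D=\ell$, and Proposition~\ref{prop:saving} gives $\discr_\sigma(G)\ge\chi(G)-\ell+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
R.~Aharoni and E.~Berger.
\newblock The intersection of a matroid and a simplicial complex.
\newblock {\em Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.

\bibitem{AHHS}
R.~Aharoni, R.~Holzman, D.~Howard, and P.~Spr\"ussel.
\newblock Cooperative colorings and independent systems of representatives.
\newblock {\em Electron. J. Combin.}, 22(2):P2.27, 2015.

\bibitem{ACC}
N.~R. Aravind, S.~Cambie, W.~Cames van Batenburg, R.~de~Joannis de~Verclos, R.~J. Kang, and V.~Patel.
\newblock Structure and colour in triangle-free graphs.
\newblock {\em Electron. J. Combin.}, 28(2), 2021. arXiv:1912.13328.

\bibitem{AGM}
N.~R. Aravind, S.~Gupta, and R.~Mathew.
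\newblock Towards a conjecture on long induced rainbow paths in triangle-free graphs.
\newblock arXiv:2601.00602, 2026.

\bibitem{AKSS}
N.~R. Aravind, S.~Kalyanasundaram, R.~B. Sandeep, and N.~Sivadasan.
\newblock The chromatic discrepancy of graphs.
\newblock {\em Discrete Appl. Math.}, 184:40--49, 2015.

\bibitem{CPPPR}
T.~Corsini, L.~Picasarri-Arrieta, T.~Pierron, F.~Pirot, and E.~Robinson.
\newblock Chromatic discrepancy of locally $s$-colourable graphs.
\newblock arXiv:2508.02985, 2025.

\bibitem{Hax95}
P.~E. Haxell.
\newblock A condition for matchability in hypergraphs.
\newblock {\em Graphs Combin.}, 11:245--248, 1995.

\bibitem{Hax01}
P.~E. Haxell.
\newblock A note on vertex list colouring.
\newblock {\em Combin. Probab. Comput.}, 10(4):345--347, 2001.

\bibitem{HW}
P.~Haxell and R.~Wdowinski.
\newblock Constructing graphs with no independent transversals.
\newblock {\em Electron. J. Combin.}, 31(2):P2.39, 2024.

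\bibitem{LS}
P.-S. Loh and B.~Sudakov.
\newblock Independent transversals in locally sparse graphs.
\newblock {\em J. Combin. Theory Ser. B}, 97(6):904--918, 2007.

\bibitem{Mat}
J.~Matou\v{s}ek.
\newblock {\em Using the Borsuk--Ulam Theorem}.
\newblock Springer, 2003.

\bibitem{RS}
B.~Reed and B.~Sudakov.
\newblock Asymptotically the list colouring constants are 1.
\newblock {\em J. Combin. Theory Ser. B}, 86:27--37, 2002.

\bibitem{ST}
T.~Szab\'o and G.~Tardos.
\newblock Extremal problems for transversals in graphs with bounded degree.
\newblock {\em Combinatorica}, 26:333--351, 2006.

\end{thebibliography}

\end{document}
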